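\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\h}{H}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\lHom}{\underline{\Hom}}
\newcommand{\lEnd}{\underline{\End}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
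\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title{Countable syzygy representation type and infinitely near points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge 2$ with uncountable residue field. We determine when $R$ has only countably many indecomposable high syzygies, or equivalently, when its singularity category has only countably many objects up to isomorphism. This happens exactly when every point infinitely near to $R$ has minimal multiplicity and only finitely many such points of each order are singular. The singularity need not be isolated or normal, and the characteristic is arbitrary. It follows that countable syzygy representation type is detected by modules of finite length, ascends to the completion, and becomes finite on the punctured spectrum of the completion. When the residue field is algebraically closed, we also answer the syzygy version of a question of Huneke and Leuschke: a complete isolated singularity of countable syzygy representation type has finite syzygy representation type.
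\end{abstract}

\maketitle

\section{Introduction}

Countable representation type entered the theory of maximal Cohen--Macaulay modules through the work of Buchweitz, Greuel, and Schreyer \cite{BGS}. They proved that a complex hypersurface singularity has countable but infinite Cohen--Macaulay type exactly when it is of type $A_\infty$ or $D_\infty$. Schreyer \cite{Sch} then posed several problems on rings of countable type in general. Huneke and Leuschke \cite{HL} showed that, for complete rings, the singular locus has dimension at most one, and asked whether an isolated singularity of countable type has finite type. In the standard graded case, Eisenbud and Herzog \cite{EH} found that finite type forces minimal multiplicity in dimension at least two. Stone \cite{Stone} extended this to non-Gorenstein graded rings of countable type and dimension at least three.

Recently, Dey, Kimura, Liu, and Otake \cite{DKLO} studied the weaker conditions that concern only high syzygies. We say that a Cohen--Macaulay local ring $R$ has \emph{countable} (resp.\ \emph{finite}) \emph{syzygy representation type} if, for some $n\ge0$, the category $\add\Omega^n\CM(R)$ has only countably (resp.\ finitely) many indecomposable objects up to isomorphism. Building on \cite{DITV}, they proved that a two-dimensional ring with algebraically closed residue field has finite syzygy representation type if and only if its completion is a rational singularity \cite[Proposition 4.10]{DKLO}. In the countable case they proved ascent to the completion for modules that are locally free on the punctured spectrum \cite[Theorem 1.2]{DKLO}, but the rings themselves were not identified.

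Our main result identifies them in every dimension $d\ge2$. The rings \emph{infinitely near} to $R$ of order $j$ are the complete local rings obtained from $\widehat R$ by blowing up a closed point $j$ times; see \ref{near}. We write $\fl(R)$ for the category of modules of finite length and $\Dsg(R)$ for the singularity category.

\begin{theorem}\label{A}
(See \ref{main}) Let $R$ be a Cohen--Macaulay local ring of dimension $d\ge2$ with uncountable residue field. The following are equivalent.
\begin{enumerate}
\item $\add\Omega^{d-1}\CM(R)$ has countable representation type.
\item $R$ has countable syzygy representation type.
\item $\add\Omega^n\fl(R)$ has countable representation type for some $n\ge0$.
\item $\Dsg(R)$ has only countably many isomorphism classes of objects.
\item Every ring infinitely near to $R$ is Cohen--Macaulay of minimal multiplicity, and for each $j$ only finitely many of those of order $j$ are singular.
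\end{enumerate}
\end{theorem}

The rings in (5) include non-isolated singularities of every dimension $d\ge2$ and every multiplicity at least two, such as the product of a line with the cone over a smooth variety of minimal degree; see Example \ref{examples}. The tree of singular infinitely near points is then infinite, and there are modules that survive every blow-up. We describe these modules in Proposition \ref{survivors}.

In the next result, part (1) is a countable counterpart, for high syzygies, of the solution of Schreyer's conjecture in \cite[Theorem 1.2]{DKLO}. Part (2) should be compared with \cite[Proposition 4.13]{DKLO}, which yields countable type for the localizations.

\begin{theorem}\label{B}
(See \ref{consequences}) Let $R$ be as in Theorem \ref{A}. Then:
\begin{enumerate}
\item $R$ has countable syzygy representation type if and only if $\widehat R$ does.
\item If $R$ is complete and has countable syzygy representation type, then $\dim\Sing(R)\le1$, and $R_\q$ has finite syzygy representation type for every non-maximal prime ideal $\q$.
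\item If $\CM_0(R)$ has countable representation type, then $R$ has minimal multiplicity.
\end{enumerate}
\end{theorem}

Finally, we answer the question of Huneke and Leuschke for syzygies.

\begin{theorem}\label{C}
(See \ref{isolated}) Let $R$ be as in Theorem \ref{A}. Assume that its residue field is algebraically closed and that $\widehat R$ has an isolated singularity. Then $R$ has countable syzygy representation type if and only if it has finite syzygy representation type, if and only if $\Dsg(R)$ has Rouquier dimension zero.
\end{theorem}

In Section \ref{S-mult}, we derive minimal multiplicity from a trace argument on a general curve section. The use of a very general element there goes back to \cite{HL,HV}. In Section \ref{S-blow}, we show that an indecomposable syzygy is either a summand of a syzygy of the residue field or is determined by its germ at one singular point of the blow-up. This is modeled on work on surfaces by Wunram \cite{Wunram}, Kahn \cite{Kahn}, and Iyama and Wemyss \cite{IW}. It also uses the link between syzygies and Ulrich modules studied in \cite{KT}; see \cite{IMW} for Ulrich modules and blow-ups. Sections \ref{S-count} and \ref{S-isol} contain the proofs of the three theorems.

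We do not treat rings that are not Cohen--Macaulay or have dimension at most one. In dimension one the criterion is different: a plane curve of type $D_4$ has finite Cohen--Macaulay type but does not have minimal multiplicity.

\section{Notation and terminology}

Throughout, $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d\ge1$ with $k$ infinite, and all modules are finitely generated.

\begin{chunk}\label{syz}
\textbf{Syzygies and representation type.}
Let $\CM(R)$ be the category of maximal Cohen--Macaulay modules, and $\CM_0(R)$ the subcategory of those that are locally free on the punctured spectrum. We write $M\approx N$ if $M$ and $N$ are isomorphic up to free summands. The syzygy $\Omega^nM$ is taken in the minimal free resolution. For a subcategory $\mathcal X$, the category $\Omega^n\mathcal X$ consists of the modules $N$ with $N\approx\Omega^nM$ for some $M\in\mathcal X$, and $\add\mathcal X$ consists of the direct summands of finite direct sums of objects of $\mathcal X$.

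For each module $M$, the category $\add M$ has finitely many indecomposable objects \cite[Theorem 1.1]{Wiegand}. Hence $\add\mathcal X$ has countable representation type if and only if $\mathcal X$ has countably many isomorphism classes \cite[Lemma 4.1]{DKLO}. Completion reflects isomorphisms and direct summands \cite[Corollary 1.15]{LW}.
\end{chunk}

\begin{chunk}\label{summand}
\textbf{Stable homomorphisms.}
Let $\lHom_R(M,N)$ be the quotient of $\Hom_R(M,N)$ by the maps that factor through a free module. If $M\in\CM(R)$ and a regular sequence $x_1,\dots,x_r$ annihilates $\lEnd_R(M)$, then, up to free summands, $M$ is a direct summand of $\Omega^r(M/(x_1,\dots,x_r)M)$; see \cite[Proposition 2.2]{Tak}. In particular, $\CM_0(R)=\add\Omega^d\fl(R)$.
\end{chunk}

\begin{chunk}\label{star}
\textbf{Singularity categories.}
The category $\Dsg(R)$ is the Verdier quotient of the bounded derived category by the perfect complexes. Every object is a shift of a module, and
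\[
\Hom_{\Dsg(R)}(M,N)=\varinjlim_n\lHom_R(\Omega^nM,\Omega^nN)
\]
for modules $M,N$; see \cite{KV,Bel}. Thus $M\cong N$ in $\Dsg(R)$ if and only if $\Omega^nM\approx\Omega^nN$ for $n\gg0$. By \ref{syz}, each object of $\Dsg(R)$ has only countably many direct summands up to isomorphism. Consider the following condition.
\begin{enumerate}
\item[$(*)$] The modules of finite length fall into countably many isomorphism classes in $\Dsg(R)$.
\end{enumerate}
It holds for $R$ if and only if it holds for $\widehat R$. By \ref{summand}, it implies the same countability for all modules that are locally of finite projective dimension on the punctured spectrum.
\end{chunk}

\begin{chunk}\label{minmult}
\textbf{Minimal multiplicity.}
Let $J=(x_1,\dots,x_d)$ be a minimal reduction of $\m$. The ring $R$ has \emph{minimal multiplicity} if its multiplicity is $e=\embdim R-d+1$, or equivalently if $\m^2\subseteq J$. In this case the initial forms $x^*=x_1^*,\dots,x_d^*$ are a regular sequence on $G=\gr_\m R$, and $G/x^*G=k\oplus\m/J$; see \cite{Sally}. In particular, $G$ is Cohen--Macaulay and Koszul. A module $M\in\CM(R)$ is \emph{Ulrich} if $\m M=JM$.
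\end{chunk}

\begin{chunk}\label{near}
\textbf{Infinitely near rings.}
Assume that $R$ is complete. Let $\pi\colon X\to\Spec R$ be the blow-up of $\m$, let $Z=\Proj\gr_\m R$ be its closed fiber, and set $\cO(1)=\m\cO_X$. The closed points of $X$ lie on $Z$. For such a point $p$, put $R\at p=\widehat\cO_{X,p}$, which is a local ring of dimension $d$. If $R$ has minimal multiplicity, then $Z$ and $X$ are Cohen--Macaulay.

In general, the ring \emph{infinitely near to $R$ of order $0$} is $\widehat R$. Those of order $j+1$ are the rings $S\at p$, where $S$ has order $j$. We count them by the sequences of points that define them. If $S$ is regular, then so is $S\at p$. We refer to condition (5) of Theorem \ref{A} as (IN).
\end{chunk}

\section{Traces and minimal multiplicity}\label{S-mult}

The main result of this section is Theorem \ref{mult}. It rests on the following lemma, which is a form of the fact that an endomorphism of a perfect complex has its trace in the ring.

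\begin{lem}\label{trace}
Assume $c=d-1\ge1$. Let $(x_1,\dots,x_c,t)$ be a minimal reduction of $\m$, and set
\[
A=R[\m/t],\qquad B=A/(x_1/t,\dots,x_c/t).
\]
Assume that $A$ is Cohen--Macaulay at the maximal ideals containing $x_1/t,\dots,x_c/t$. Then:
\begin{enumerate}
\item $B$ is a finitely generated $R$-module that is annihilated by $x_1,\dots,x_c$ and is locally of finite projective dimension on the punctured spectrum.
\item If $t\cdot\mathrm{id}_B=0$ in $\Dsg(R)$, then $R$ has minimal multiplicity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $S=R/(x_1,\dots,x_c)$. The ring $A$ is finite over $R[x_1/t,\dots,x_c/t]$, so $B$ is finite over $S$. We have $\m B=tB$ and $B_t=S_t$, and (1) follows.

(2) At each maximal ideal of $B$, the elements $x_1/t,\dots,x_c/t,t$ are a system of parameters of the corresponding local ring of $A$, and hence a regular sequence. Therefore $S\subseteq B\subseteq S_t$, and the Koszul complex $(K,\partial_K)$ on $x_1/t,\dots,x_c/t$ is an $A$-free resolution of $B$.

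Let $\kappa$ be the generator of $\Ext^c_R(S,S)\cong S$ given by the top term of the Koszul complex on $x_1,\dots,x_c$. We first construct $\alpha\in\Ext^c_R(B,B)$ that becomes $\kappa$ after inverting $t$. Let $(F,\partial)$ be the minimal $R$-free resolution of $B$. Then $(F\otimes_RA,\partial/t)$ is a complex of free $A$-modules. Since $t$ is regular on $B$, the augmentation $F_0\otimes_RA\to B$ vanishes on the image of $\partial_1/t$. Hence the identity of $B$ lifts to a chain map $\varphi\colon(F\otimes_RA,\partial/t)\to K$. As $K_{c+1}=0$, the composite
\[
F_c\xrightarrow{\varphi_c}K_c=A\to B
\]
is a cocycle. Let $\alpha$ be its class. The identity $\varphi\partial=(t\partial_K)\varphi$ shows that, after inverting $t$, the map $\varphi$ is a comparison map from $F_t$ to the Koszul complex on $x_1,\dots,x_c$. So $\alpha$ becomes $\kappa$.

For an $S$-module $N$, put $N^\dagger=\RHom_R(N,R)\cong\RHom_S(N,S)[-c]$. The natural maps $N^\dagger\otimes^{\mathrm L}_RN\to\RHom_R(N,N)$ and $N^\dagger\otimes^{\mathrm L}_RN\to N^\dagger\otimes^{\mathrm L}_SN\to S[-c]$ induce
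\[
\Ext^c_R(N,N)\xleftarrow{\ \nu_N\ }\h^c(N^\dagger\otimes^{\mathrm L}_RN)\xrightarrow{\ \varepsilon_N\ }S.
\]
Both maps commute with inverting $t$, and both are bijective for $N=S$. Thus $u=\varepsilon_S\nu_S^{-1}(\kappa)$ is a unit of $S$. Moreover, a morphism $N\to N[c]$ that factors through a perfect complex $P$ lies in the image of $\nu_N$, because $\RHom_R(N,P)\cong N^\dagger\otimes^{\mathrm L}_RP$.

By assumption, $t\cdot\mathrm{id}_B$ factors through a perfect complex. So for each $b\in B$ there is $\tau$ with $\nu_B(\tau)=tb\alpha$. Inverting $t$ and using $B_t=S_t$, we get $tbu=\varepsilon_B(\tau)\in S$. Hence $tB\subseteq S$. This proper ideal of $S$ contains $\m S$, so $\m S=tB$ and $\m^2S=t\m S$. We conclude that $\m^2\subseteq(x_1,\dots,x_c,t)$.
\end{proof}

\begin{theorem}\label{mult}
Assume that $d\ge2$ and $k$ is uncountable. If $R$ satisfies $(*)$, then $R$ has minimal multiplicity.
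\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Consider the ideals
\[
\{r\in R\mid r\cdot\mathrm{id}_N=0\text{ in }\Dsg(R)\},
\]
where $N$ is locally of finite projective dimension on the punctured spectrum. By \ref{star}, there are only countably many of them. Let $\mathfrak a_1,\mathfrak a_2,\dots$ be those that do not contain $\m$. By Nakayama's lemma, each $\mathfrak a_i$ has a proper image in $\m/\m^2$.

The non-Cohen--Macaulay locus of $X$ is closed, and it contains no generic point of the Cartier divisor $Z$. So it meets $Z$ in dimension at most $d-2$. Hence $d-1$ general hyperplanes of $\mathbb P(\m/\m^2)$ avoid this intersection, and $d$ general hyperplanes avoid $Z$. Since $k$ is uncountable, we can choose $x_1,\dots,x_{d-1},t$ as in Lemma \ref{trace} with $x_1\notin\bigcup_i\mathfrak a_i$. As $x_1B=0$, the ideal attached to $B$ is none of the $\mathfrak a_i$, and therefore it contains $t$. Now apply Lemma \ref{trace} (2).
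\end{proof}

\section{Syzygies under blowing up}\label{S-blow}

In this section, $R$ is complete, singular, and of minimal multiplicity. We keep the notation of \ref{minmult} and \ref{near}. The main result is Theorem \ref{successor}.

For a module $M$, let $\wt M$ be the quotient of $\pi^*M$ by its largest subsheaf supported on $Z$. This is the sheaf associated with the Rees module $\bigoplus_j\m^jM$, and $\wt M|_Z$ is the sheaf associated with $\gr_\m M$. Let $M\at p$ denote the completed stalk of $\wt M$ at a closed point $p$. Note that $\h^i(X,-)$ vanishes on coherent sheaves for $i\ge d$, since $\dim Z=d-1$.

\begin{lem}\label{cohom}
If $M$ is Ulrich, then $\h^0(X,\wt M)=M$, and $\h^i(X,\wt M(j))=0$ for all $i\ge1$ and $j\ge1-d$.
\end{lem}

\begin{proof}
We have $\gr_\m M\cong(M/JM)\otimes_kk[x^*]$. So the direct image of $\wt M|_Z$ under the finite map $Z\to\mathbb P^{d-1}$ defined by $x^*$ is a trivial bundle. Hence $\wt M|_Z(j)$ has no higher cohomology for $j\ge1-d$, and its module of sections is $\m^jM/\m^{j+1}M$ for $j\ge0$. For $j\gg0$, the sheaf $\wt M(j)$ has no higher cohomology and its module of sections is $\m^jM$. Both assertions follow by descending induction on $j$ from the exact sequences $0\to\wt M(j+1)\to\wt M(j)\to\wt M|_Z(j)\to0$.
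\end{proof}

\begin{lem}\label{exact}
Let $L\in\CM(R)$, and let $0\to M\to F\to L\to0$ be a minimal free cover. Then $M$ is Ulrich, $\wt L$ is a maximal Cohen--Macaulay sheaf, and there is an exact sequence
\[
0\to\wt M(-1)\to F\otimes_R\cO_X\to\wt L\to0.
\]
In particular, if $N\in\add\Omega^n\CM(R)$, then $N\at p\in\add\Omega^n\CM(R\at p)$.
\end{lem}

\begin{proof}
The module $M/JM$ embeds in $\m F/JF$, which is annihilated by $\m$. So $M$ is Ulrich. The inclusion $M\subseteq\m F$ induces $\iota\colon\wt M(-1)\to F\otimes_R\cO_X$, which is injective because it is injective off $Z$. Its restriction to $Z$ comes from a map $(\gr_\m M)(-1)\to F\otimes_RG$ of graded free $k[x^*]$-modules. Modulo $x^*$ this is the injection $M/JM\to\m F/JF$, so it is split injective over $k[x^*]$. Hence $\iota|_Z$ is injective with maximal Cohen--Macaulay cokernel. It follows that the cokernel of $\iota$ has no sections supported on $Z$ and is maximal Cohen--Macaulay. It is a quotient of $\pi^*L$ that agrees with $L$ off $Z$, so it is $\wt L$.
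\end{proof}

The next lemma shows that every module of finite length on the blow-up is seen by $R$.

\begin{lem}\label{realize}
Let $p$ be a closed point of $X$ and $L\in\fl(R\at p)$. There is an $R$-module $N$, locally of finite projective dimension on the punctured spectrum, such that for all $n\ge d$,
\[
(\Omega^nN)\at p\approx\Omega^{n+1}_{R\at p}L,\qquad\text{and}\qquad(\Omega^nN)\at{p'}\text{ is free for }p'\ne p.
\]
\end{lem}

\begin{proof}
Put $S=R\at p$, and choose $t\in\m$ with $\m S=tS$. Choose $u_1,\dots,u_{d-1}$ in the annihilator of $L$ that together with $t$ form a system of parameters of $S$. Set $T=S/(u_1,\dots,u_{d-1})$. Since $R$ is complete, $T$ is finite over $R$. So $\Spec T\to X$ is finite, and it is a closed immersion by Nakayama's lemma. Take an exact sequence $0\to N\to T^r\to L\to0$. We regard $N$ both as an $R$-module and as a coherent sheaf on $X$. The element $t$ is regular on $N$ and $\m N=tN$, so this sheaf is $\wt N$. Away from $p$ it agrees with $T^r$, which is a perfect $\cO_X$-module. Thus $N$ is locally of finite projective dimension on the punctured spectrum of $R$.

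The module $\gr_\m N\cong(N/tN)\otimes_kk[t^*]$ has Castelnuovo--Mumford regularity zero. Since $G$ is Koszul, it has a linear $G$-free resolution \cite{AE}. By \cite[Proposition 1.5]{HI}, the linear part of the minimal $R$-free resolution $F$ of $N$ is then acyclic. This linear part gives the restriction to $Z$ of the complex
\[
F'=\bigl(\cdots\to F_2\otimes\cO(-2)\to F_1\otimes\cO(-1)\to F_0\otimes\cO_X\bigr).
\]
From $0\to F'(1)\to F'\to F'|_Z\to0$ and Nakayama's lemma, we see that $F'$ is acyclic and that $\h_0(F')$ has no sections supported on $Z$. So $F'$ resolves $\wt N$. The same argument shows that $F'_{\ge n}$ resolves $\wt{\Omega^nN}(-n)$. Therefore $(\Omega^nN)\at{p'}$ is an $n$-th syzygy of the completed stalk of $\wt N$ at $p'$. This stalk is zero for $p'\ne p$ and is $N$ for $p'=p$. Finally, $\Omega_S^nN\approx\Omega_S^{n+1}L$ for $n\ge d$, because $T$ has projective dimension $d-1$ over $S$.
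\end{proof}

\begin{prop}\label{inherit}
Assume that $k$ is uncountable and $R$ satisfies $(*)$. Then $X$ has only finitely many singular closed points, and each $R\at p$ satisfies $(*)$.
\end{prop}

\begin{proof}
By \ref{star}, the modules $N$ in Lemma \ref{realize} fall into countably many classes in $\Dsg(R)$. The class of $N$ determines the class of $L$ in $\Dsg(R\at p)$, which gives the second assertion. If $p$ is singular and $L$ is its residue field, then the class of $N$ also determines $p$. So the closed subset $Z\cap\Sing(X)$ of $Z$ has countably many closed points. As $k$ is uncountable, it is finite.
\end{proof}

\begin{chunk}\label{Sigma}
For the rest of this section, assume that $X$ has only finitely many singular closed points $p_1,\dots,p_s$. Then $\Sigma=\Sing(X)$ is finite over $R$ and has dimension at most one. In particular, $\dim\Sing(R)\le1$. A coherent sheaf supported on $\Sigma$ has no higher cohomology. Since $R$ is complete, its module of sections is the direct sum of its completed stalks at the $p_i$.
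\end{chunk}

\begin{prop}\label{lift}
Let $n\ge\max\{1,d-1\}$. Let $M\in\add\Omega^n\CM(R)$ have no nonzero free summand, and let $N$ be an Ulrich module. Then:
\begin{enumerate}
\item $\h^1(X,\sHom(\wt M,\wt N))=0$, and the natural map
\[
\rho\colon\lHom_R(M,N)\to\bigoplus_{i=1}^s\lHom_{R\at{p_i}}(M\at{p_i},N\at{p_i})
\]
is surjective.
\item The kernel of $\rho$ has finite length and contains the socle of $\lHom_R(M,N)$.
\item If every $M\at{p_i}$ is free, then $\m\cdot\lEnd_R(M)=0$ and $M\in\add(R\oplus\Omega^dk)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The assertions pass to direct summands, so we may assume that $M=\Omega^nL$ with $L\in\CM(R)$. Lemma \ref{exact} gives an exact sequence
\[
0\to\wt M\to\cO(1)^{b_1}\to\cdots\to\cO(n)^{b_n}\to\wt L(n)\to0.
\]
Off $\Sigma$ the sheaf $\wt L$ is locally free, so the sequence is locally split there. Applying $\sHom(-,\wt N)$, we get a complex
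\[
\mathcal G_n\to\cdots\to\mathcal G_1\to\mathcal H\to0,\qquad\mathcal G_i=\wt N(-i)^{b_i},\quad\mathcal H=\sHom(\wt M,\wt N).
\]
Its homology at $\mathcal H$, and at $\mathcal G_i$ for $i<n$, is supported on $\Sigma$. We now use the standard diagram chase for such complexes; compare \cite{GLP}. Let $\mathcal B_i$ and $\mathcal Z_i$ be the image and the kernel of the map leaving $\mathcal G_i$. By Lemma \ref{cohom}, $\h^i(\mathcal G_i)=0$ for all $i\ge1$, so $\h^i(\mathcal B_i)$ embeds in $\h^{i+1}(\mathcal Z_i)$. The latter is zero for $i=n$, since $n+1\ge d$, and it is a quotient of $\h^{i+1}(\mathcal B_{i+1})$ for $i<n$. Hence $\h^1(\mathcal B_1)=0$.

It follows that $\h^1(\mathcal H)=0$ and that $\h^0(\mathcal H)\to\h^0(\mathcal H/\mathcal B_1)$ is surjective. By Lemma \ref{cohom}, $\h^0(\mathcal H)=\Hom_R(M,N)$. Local sections of $\mathcal B_1$ factor through a free module. So $\mathcal H/\mathcal B_1$ maps onto the sheaf of stable homomorphisms from $\wt M$ to $\wt N$. Both sheaves are supported on $\Sigma$, and \ref{Sigma} shows that $\rho$ is surjective.

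(2) The map $\rho$ is bijective on the punctured spectrum, where $\pi$ is an isomorphism. So its kernel has finite length. Let $\varphi\colon M\to N$ represent an element of the socle, and let $t\in\m$ generate $\m\cO_{X,p_i}$. Then $t\varphi=gf$ for some $f\colon M\to F$ and $g\colon F\to N$ with $F$ free. Since $M$ has no free summand, $f(M)\subseteq\m F$. Hence the map induced by $f$ at $p_i$ is divisible by $t$. As $t$ is regular on $N\at{p_i}$, we get $\varphi\at{p_i}=g\at{p_i}\circ(f\at{p_i}/t)$, which factors through a free module.

(3) The sheaf $\wt M$ is now locally free. Let $F\to M$ be a minimal free cover. Apply $\Hom_X(\wt M,-)$ to
\[
0\to\wt{\Omega M}\to F\otimes\cO(1)\to\wt M(1)\to0.
\]
By (1) with $N=\Omega M$, multiplication by any $x\in\m$ lifts to a map $\wt M\to F\otimes\cO(1)$. We have $\h^0(X,\cO(1))\subseteq R$. Indeed, this is clear if $d\ge2$, and if $d=1$ it follows from Lemma \ref{cohom} applied to the Ulrich module $\m$. Taking sections, we see that $x\cdot\mathrm{id}_M$ factors through $F$. Since $M/JM$ is a $k$-vector space, the last assertion follows from \ref{summand}.
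\end{proof}

For a module $M$, let $h(M)$ be the length of $\h^0_\m(\lEnd_R(M))$.

\begin{theorem}\label{successor}
Let $n\ge\max\{1,d-1\}$, and let $M$ be a nonfree indecomposable module in $\add\Omega^n\CM(R)$. Then either $M$ is a direct summand of $\Omega^dk$, or the following hold.
\begin{enumerate}
\item There is a unique $i$ such that $M\at{p_i}$ is not free. Moreover, $M\at{p_i}\approx M'$ for a nonfree indecomposable module $M'$ in $\add\Omega^n\CM(R\at{p_i})$.
\item The pair $(p_i,M')$ determines $M$ up to isomorphism.
\item $h(M')\le\max\{h(M)-1,0\}$.
\end{enumerate}
\end{theorem}

We call $M'$ the \emph{successor} of $M$.

\begin{proof}
Note that $M$ is Ulrich by Lemma \ref{exact}. By Proposition \ref{lift} (3) and the Krull--Schmidt theorem, we may assume that some $M\at{p_i}$ is not free. By Proposition \ref{lift} (1), the product of the rings $\lEnd(M\at{p_i})$ is a nonzero quotient of the local ring $\End_R(M)$, so it is local. This gives (1).

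Suppose that $N$ gives the same pair. Lift mutually inverse stable isomorphisms to maps $f\colon M\to N$ and $g\colon N\to M$. The image of $gf$ in $\lEnd(M')$ is the identity, so $gf$ is a unit of $\End_R(M)$. Since $N$ is indecomposable, $f$ is an isomorphism. This gives (2).

By Proposition \ref{lift} (2), the map $\h^0_\m(\lEnd(M))\to\h^0_\m(\lEnd(M'))$ is surjective and annihilates the socle. This gives (3).
\end{proof}

\section{Countable syzygy representation type}\label{S-count}

In this section, we prove Theorems \ref{A} and \ref{B}. It remains to count the modules that have infinitely many successors. These live along the curves of the singular locus, and we first straighten these curves. The following lemma is standard in resolution of singularities; compare \cite{Bennett}.

\begin{lem}\label{flat}
Assume that $R$ satisfies \emph{(IN)}. Let $R_0=\widehat R$ and $R_{j+1}=R_j\at{p_j}$, and assume that no $R_j$ has an isolated singularity. Then for $j\gg0$ we have $\Sing(R_j)=\V(\q_j)$, where $R_j/\q_j$ is a discrete valuation ring and $\gr_{\q_j}R_j$ is free over it.
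\end{lem}

\begin{proof}
By \ref{Sigma}, the reduced singular locus of $R_j$ is a curve, and that of $R_{j+1}$ is the germ at $p_j$ of its strict transform. A reduced complete curve is normalized by finitely many blow-ups of closed points. So for $j\gg0$ the singular locus is $\V(\q_j)$, with $D=R_j/\q_j$ a discrete valuation ring. Let $t\in R_j$ lift a uniformizer. Then $\q_{j+1}$ is generated by $\q_j/t$.

Sending $a\in\q_j^i$ to $a/t^i$ defines a surjective $D$-linear map $\gr_{\q_j}R_j\to\gr_{\q_{j+1}}R_{j+1}$ that becomes bijective after inverting $t$. If $ta\in\q_j^{i+1}$, then $a/t^i\in\q_{j+1}^{i+1}$. So the map kills every element annihilated by $t$. The $D$-torsion of $\gr_{\q_j}R_j$ is a finitely generated ideal, so it is annihilated by some $t^b$. The torsion of $\gr_{\q_{j+1}}R_{j+1}$ is its image, and is annihilated by $t^{b-1}$. The torsion therefore disappears after $b$ steps.
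\end{proof}

\begin{chunk}\label{straight}
In the next two results, $R$ is a complete ring of dimension $d\ge2$ that satisfies (IN), and $\Sing(R)=\V(\q)$. We assume that $D=R/\q$ is a discrete valuation ring and that $\gr_\q R$ is free over $D$. Fix $t\in R$ lifting a uniformizer of $D$. The ring $\gr_\q R\otimes_Dk$ has dimension $d-1$, so $\q$ has a reduction $(y)=(y_1,\dots,y_{d-1})$. Then $(y,t)$ is a minimal reduction of $\m$. Put $\bar R=R/(y)$ and $\bar\q=\q/(y)$. The ring $\bar R$ is Cohen--Macaulay of dimension one, and $\bar\q$ is its nilradical.
\end{chunk}

\begin{lem}\label{generic}
In the setting of \ref{straight}, we have $\bar\q^2=0$. The ring $R_\q$ has minimal multiplicity, and the blow-up of its maximal ideal is regular.
\end{lem}

\begin{proof}
The length of $\bar R_\q$ equals that of $\bar R/t\bar R$, which is $e$. Since $\q/\q^2$ is free over $D$, the embedding dimension of $R_\q$ is the number of generators of $\q$. This is at least $\embdim R-1=e+d-2$. So $\bar R_\q$ has embedding dimension at least $e-1$, and the square of its maximal ideal is zero. Hence $R_\q$ has minimal multiplicity, and $\bar\q^2=0$ because $\bar R$ has no embedded prime.

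It suffices to show that the blow-up $Y$ of $\q$ is regular at each closed point $z$. Say $z$ lies in the chart $A=R[\q/a]$ with $a\in\q$. The exceptional divisor of $Y$ is flat over $D$, so $a,t$ is a regular sequence on $A$. Hence
\[
R[\m/a]=A[t/a]\cong A[T]/(aT-t).
\]
This is a chart of $X$, and its fiber over $z$ is an affine line contained in $Z$. By (IN), this line contains a closed point $w$ at which $X$ is regular. Since $aT-t$ is a nonzerodivisor, $A[T]$ is regular at $w$. By flatness, $A$ is regular at $z$.
\end{proof}

\begin{prop}\label{survivors}
In the setting of \ref{straight}, let $M\in\add\Omega^{d-1}\CM(R)$ satisfy $h(M)=0$. Then $M$ belongs to the additive closure of the countably many modules
\[
R,\qquad\Omega_R^{d-1}D,\qquad\Omega_R^{d-1}(t^a\bar R+\bar\q)\quad(a\ge1).
\]
\end{prop}

\begin{proof}
By Lemma \ref{generic}, Proposition \ref{lift} (3) applies to the completion of $R_\q$, which has dimension $d-1$. It shows that $\q$ annihilates $\lEnd(M_\q)$. As $\Sing(R)=\V(\q)$, the module $\q\cdot\lEnd_R(M)$ has finite length, and so it is zero. By \ref{summand}, $M$ is a direct summand of $\Omega^{d-1}_RN$ up to free summands, where $N=M/(y)M$. It remains to decompose $N$.

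Since $d-1\ge1$, the module $M$ embeds in a free module with maximal Cohen--Macaulay cokernel. Thus $N$ is a submodule of a free $\bar R$-module $F$ such that $t$ is regular on $F/N$. Choose a basis $e_1,\dots,e_f$ of $F$ such that the image of $N$ in the free $D$-module $F/\bar\q F$ has the basis $t^{a_1}e_1,\dots,t^{a_r}e_r$. Lift this basis to $g_1,\dots,g_r\in N$. For $v\in\bar\q$ we have $t^{a_i}ve_i=vg_i\in N$ because $\bar\q^2=0$, and hence $ve_i\in N$.

The $D$-module $\bigoplus_{i\le r}\bar\q e_i$ is a direct summand of the free $D$-module $\bar\q F$. So it has a complement $N'$ in $N\cap\bar\q F$, and $N'$ is free over $D$. Put $N_i=\bar Rg_i+\bar\q e_i$. Then $N=N_1+\dots+N_r+N'$. In any relation among these submodules, reduction modulo $\bar\q F$ shows that the coefficient of each $g_i$ lies in $\bar\q$, and $\bar\q g_i\subseteq\bar\q e_i$. So the sum is direct. For the same reason, the $i$-th coordinate maps $N_i$ isomorphically onto $t^{a_i}\bar R+\bar\q$. If $a_i=0$, then this is $\bar R$, whose $(d-1)$-st syzygy over $R$ is free.
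\end{proof}

\begin{theorem}\label{main}
Assume that $d\ge2$ and $k$ is uncountable. Then the conditions \emph{(1)--(5)} of Theorem \ref{A} are equivalent.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial. By \ref{syz} and \ref{star}, condition (2) implies both (3) and (4), and each of these implies $(*)$.

$(*)\Rightarrow(5)$. The ring $\widehat R$ satisfies $(*)$. Let $S$ be a singular Cohen--Macaulay infinitely near ring that satisfies $(*)$. By Theorem \ref{mult}, $S$ has minimal multiplicity, so each $S\at p$ is Cohen--Macaulay. By Proposition \ref{inherit}, each $S\at p$ satisfies $(*)$, and only finitely many of them are singular. Now (5) follows by induction on the order.

$(5)\Rightarrow(1)$. By \ref{syz}, we may assume that $R$ is complete and singular. Let $M_0$ be a nonfree indecomposable module in $\add\Omega^{d-1}\CM(R)$. Taking successors as long as possible, we get modules $M_0,M_1,\dots$ over singular infinitely near rings $R=R_0,R_1,\dots$. By Theorem \ref{successor} (2), for each $j$ the pair $(R_j,M_j)$ determines $M_0$. There are only countably many singular infinitely near rings. So it suffices to attach a countable set of modules to each such ring, in such a way that some $M_j$ always lies in the set attached to $R_j$.

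If the sequence stops at $M_j$, then $M_j$ is one of the finitely many indecomposable summands of the $d$-th syzygy of the residue field of $R_j$. Suppose that it does not stop. By Theorem \ref{successor} (3), $h(M_j)=0$ for $j\gg0$. Since $\lEnd(M_j)\ne0$, the ring $R_j$ then does not have an isolated singularity. By Lemma \ref{flat}, $R_j$ is as in \ref{straight} for $j\gg0$. Proposition \ref{survivors} now places $M_j$ in a countable set that depends only on $R_j$.
\end{proof}

\begin{rem}
The proof of $(5)\Rightarrow(1)$ uses only that $k$ is infinite. The converse needs some assumption on the size of $k$, since a countable ring has only countably many finitely generated modules.
\end{rem}

\begin{cor}\label{consequences}
Assume that $d\ge2$ and $k$ is uncountable. Then:
\begin{enumerate}
\item For each $n\ge d-1$, the category $\add\Omega^n\CM(R)$ has countable representation type if and only if $\add\Omega^n\CM(\widehat R)$ does.
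\item If $R$ is complete and has countable syzygy representation type, then $\dim\Sing(R)\le1$. For each non-maximal prime ideal $\q$ with residue field $\kappa(\q)$,
\[
\add\Omega^{d-1}\CM(R_\q)\subseteq\add\bigl(R_\q\oplus\Omega^{d-1}\kappa(\q)\bigr).
\]
\item If $\CM_0(R)$ has countable representation type, then $R$ satisfies \emph{(IN)}. In particular, $R$ has minimal multiplicity, and if $R$ is Gorenstein, then it is a hypersurface of multiplicity at most two.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) holds because (IN) depends only on $\widehat R$, and part (3) holds because $\Omega^d\fl(R)\subseteq\CM_0(R)$.

In (2), the first assertion is \ref{Sigma}. For the second, we may assume that $R_\q$ is singular. Blow up repeatedly along the strict transforms of the curve $\V(\q)$. These are finite over $R$, and hence complete, so the completed local ring at the generic point of the curve does not change. By Lemmas \ref{flat} and \ref{generic}, the completion of $R_\q$ has minimal multiplicity and a regular blow-up. Now apply Proposition \ref{lift} (3) and \ref{syz}.
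\end{proof}

\begin{ex}\label{examples}
Let $k$ be an uncountable field.

(1) Let $G$ be a standard graded Cohen--Macaulay $k$-algebra of positive dimension and minimal multiplicity. Assume that $G$ is singular and that $\Proj G$ is smooth. Let $R$ be the completion of $G[t]$ at its homogeneous maximal ideal. The blow-up of this ideal is a line bundle over the projective cone $\Proj G[t]$. So its only singular point on the closed fiber is the vertex $p$, and $R\at p\cong R$. Hence $R$ has countable syzygy representation type. This applies to the cones over rational normal curves, smooth rational normal scrolls, smooth quadrics, and the Veronese surface.

(2) Taking for $\Proj G$ a set of $e$ independent points, we see that
\[
R=k\llbracket x_1,\dots,x_e,t\rrbracket/(x_ix_j\mid i\ne j)
\]
has only countably many indecomposable modules in $\add\Omega\CM(R)$, for every $e$. For $e\ge4$ it does not have countable Cohen--Macaulay type. Indeed, that property localizes \cite{HL}, and it fails for the curve singularity $R_{(x_1,\dots,x_e)}$, which has multiplicity $e$; see \cite[Chapter 4]{LW}.

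(3) The first blow-up does not suffice to decide. The ring $k\llbracket x,y,t\rrbracket/(x^2+y^3)$ has minimal multiplicity, and its blow-up has a single singular closed point, with equation $x^2+ty^3$. The next blow-up is singular along its whole closed fiber. So this ring does not have countable syzygy representation type.
\end{ex}

\section{Isolated singularities}\label{S-isol}

In this section, we prove Theorem \ref{C}. The geometric input is the following lemma. The analysis of double points in its proof follows the classical one for surfaces \cite{Kirby}, arranged so as to work in any characteristic.

\begin{lem}\label{terminate}
Assume that $R$ is complete with an isolated singularity, that $k$ is algebraically closed, and that \emph{(IN)} holds. Then only finitely many rings infinitely near to $R$ are singular.
\end{lem}

\begin{proof}
Otherwise, K\"onig's lemma gives an infinite chain of singular rings $R_{j+1}=R_j\at{p_j}$. By (IN), all of them have isolated singularities. The embedding dimension does not increase along the chain, so we may assume that it is a constant $v$. Then the multiplicity is the constant $e=v-d+1\ge2$. Write $R_j=Q_j/I_j$, where $(Q_j,\n_j)$ is a complete regular local ring of dimension $v$ and $Q_{j+1}=Q_j\at{p_j}$. We have $I_j\subseteq\n_j^2$. If $t_j$ generates $\n_jQ_{j+1}$, then $I_j/t_j^2\subseteq I_{j+1}$.

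\emph{Step 1.} Let $W_j$ be the space of quadratic initial forms of elements of $I_j$. By \ref{minmult}, it has dimension $\binom e2$ and defines the closed fiber of the blow-up of $R_j$. Let $\Lambda_j\subseteq\mathbb P^{v-1}$ be the set of points at which all members of $W_j$ vanish to order two. This is a linear subspace, and the members of $W_j$ are forms in its linear equations. Since $I_j/t_j^2\subseteq\n_{j+1}^2$, we have $p_j\in\Lambda_j$.

If $e\ge3$, then the closed fiber has embedding dimension $v-1>d$ at each point of $\Lambda_j$. So the blow-up is singular there, and (IN) shows that $\Lambda_j$ is a point.

If $e=2$, then $I_j=(f)$. Let $y=y_1,\dots,y_r$ lift the linear equations of $\Lambda_j$, and write $f=q(y)+b$ with $q$ a quadratic form and $b\in\n_j^3$. Modulo $(y)$, the element $b$ defines a cubic form $g_j$ on $\Lambda_j$. The blow-up is singular at a point of $\Lambda_j$ exactly when $g_j$ vanishes there. So either $\Lambda_j$ is a point, or it is a line and $g_j\ne0$.

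\emph{Step 2.} We claim that for $j\gg0$, the point $p_{j+1}$ does not lie on the hyperplane $t_j=0$.

Put $t=t_j$, and let $y$ lift the linear equations of $\Lambda_j$. For $f\in I_j$ with quadratic initial form $q$, we have $f/t^2\equiv q(y/t)$ modulo $t$. Comparing dimensions, we see that restriction to the hyperplane $t=0$ maps $W_{j+1}$ isomorphically onto the space $W_j$, written in the variables $y/t$. Hence
\[
\Lambda_{j+1}\cap\{t=0\}\subseteq\{t=y/t=0\}.
\]
If $\Lambda_j$ is a point, then the right-hand side is empty. So $\Lambda_{j+1}$ is a point off the hyperplane, and the claim follows by induction.

We may therefore assume that $e=2$ and that every $\Lambda_j$ is a line. Complete $y,t$ to a regular system of parameters $y,t,u$ of $Q_j$ such that $u$ vanishes at $p_j$. Put $s=u/t$. By the displayed inclusion, $\Lambda_{j+1}$ is defined by elements $y_i'=y_i/t+\lambda_it$, and $y',t,s$ is a regular system of parameters of $Q_{j+1}$. We can write
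\[
f/t^2=q(y')+tb',\qquad b'\equiv g_j(1,s)\pmod{(y',t)}.
\]
The initial form of $f/t^2$ is a form in $y'$ that restricts to $q$ on $t=0$, so it is $q(y')$. Thus $b'\in\n_{j+1}^2$. Consequently, the multiplicity $\mu_j$ of $p_j$ as a root of $g_j$ is $2$ or $3$, and
\[
g_{j+1}=t(\alpha s^2+\beta st+\gamma t^2),\qquad\text{with }\alpha\ne0\text{ if and only if }\mu_j=2.
\]
If $\mu_j=2$, then $t=0$ is a simple root of $g_{j+1}$. The multiple root $p_{j+1}$ is different from it, and $\mu_{j+1}=2$. Again the claim follows by induction.

It remains to exclude $\mu_j=\mu_{j+1}=\mu_{j+2}=3$. In that case $g_{j+1}=\gamma t^3$, and $Q_{j+2}$ has the parameters $y'/s$, $t'=t/s$, and $s$. Its equation is
\[
q(y'/s)+st'\cdot b'/s^2.
\]
The element $b'$ is congruent to $\gamma t^2$ modulo $y'\n_{j+1}+\n_{j+1}^3$, and to a unit times $s^3$ modulo $(y',t)$. So $b'/s^2\in\n_{j+2}$, and modulo $(y'/s)$ its initial form is a nonzero multiple of $s$. Hence $\Lambda_{j+2}$ is defined by $y'/s$, and $g_{j+2}$ is a nonzero multiple of $s^2t'$. This cubic has no triple root, and the claim is proved.

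\emph{Step 3.} After renumbering, one element $t\in Q_0$ generates $\n_jQ_{j+1}$ for every $j$. Choose $z=z_1,\dots,z_{v-1}$ such that $t,z$ is a regular system of parameters of $Q_0$. Correcting $z$ successively by multiples of $t,t^2,\dots$ and passing to the limit, we may assume that $t,z/t^j$ is a regular system of parameters of $Q_j$ for every $j$. Put $E=Q_0/(z)=Q_j/(z/t^j)$, which is a discrete valuation ring.

Let $f\in I_0$. Then $f\in t^{2j}Q_j$ for all $j$. So the image of $f$ in $E$ is zero, and we can write $f=\sum_ic_iz_i$. The element $\sum_ic_i(z_i/t^j)$ is divisible by $t^j$ in $Q_j$, and hence its class is divisible by $t^j$ in the free $E$-module $(z/t^j)/(z/t^j)^2$. Thus the image of each $c_i$ in $E$ is divisible by every power of $t$, and so $c_i\in(z)$. We conclude that $I_0\subseteq(z)^2$. Then $R_0$ is singular at the non-maximal prime ideal $(z)$, which is a contradiction.
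\end{proof}

Recall that $\Dsg(R)$ has \emph{Rouquier dimension zero} if there is an object $C$ such that every object is a direct summand of a finite direct sum of shifts of $C$.

\begin{theorem}\label{isolated}
Assume that $d\ge2$, that $k$ is uncountable and algebraically closed, and that $\widehat R$ has an isolated singularity. The following are equivalent.
\begin{enumerate}
\item $R$ has countable syzygy representation type.
\item $\add\Omega^{d-1}\CM(R)$ has finite representation type.
\item $R$ has finite syzygy representation type.
\item $\Dsg(R)$ has Rouquier dimension zero.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By \cite[Theorem 1.2 (2)]{DKLO} and Corollary \ref{consequences}, we may assume that $R$ is complete. By Theorem \ref{main} and Lemma \ref{terminate}, only finitely many infinitely near rings are singular. So every sequence of successors stops. By Theorem \ref{successor}, a nonfree indecomposable module in $\add\Omega^{d-1}\CM(R)$ is then determined by one of these rings together with an indecomposable summand of the $d$-th syzygy of its residue field. There are finitely many such pairs.

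The implication $(2)\Rightarrow(3)$ is trivial. The implication $(3)\Rightarrow(4)$ holds because, for each $n$, every object of $\Dsg(R)$ is a shift of a module in $\Omega^n\CM(R)$.

$(4)\Rightarrow(1)$. There are countably many finite direct sums of shifts of $C$, and each has countably many direct summands by \ref{star}. So $\Dsg(R)$ has countably many isomorphism classes, and Theorem \ref{main} applies.
\end{proof}

\end{document}
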